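\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sg}{\mathrm{D}^b_{\mathrm{sg}}}
\newcommand{\Gdef}{\mathrm{D}^b_{\mathrm{def}}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\stmod}{\underline{\mathrm{mod}}}
\newcommand{\Gproj}{\mathrm{Gproj}}
\newcommand{\stgp}{\underline{\mathrm{Gproj}}}
\newcommand{\Res}{\mathrm{Res}^A_B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
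\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[A short proof for bounded extensions]{Singular equivalences and
Gorenstein projective modules for bounded extensions of algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin, Xu, Zhang and Zhou proved that a bounded extension $B\subset A$ of finite
dimensional algebras yields a singular equivalence of Morita type with level and
an eventually homological isomorphism. Under either of two further hypotheses,
they also obtained equivalences of the stable categories of Gorenstein projective
modules and of the Gorenstein defect categories. We give a short, self-contained
proof of the whole theorem which needs neither hypothesis. We write down the two
bimodules of the singular equivalence explicitly, and we deduce the Gorenstein
statements from the observation that induction from $B$ to $A$ reflects total
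acyclicity.
\end{abstract}

\subjclass[2020]{16E35, 16E65, 16G50, 16D20}
\keywords{Bounded extension; Gorenstein defect category; Singular equivalence of
Morita type with level; Singularity category; Totally acyclic complex}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a field $\bfk$ and a finite dimensional $\bfk$-algebra $\Lambda$. We write
$\md(\Lambda)$ for the category of finitely generated left $\Lambda$-modules,
$\stmod(\Lambda)$ for its stable category, $\Omega_\Lambda$ for the syzygy
functor and $\D(\Lambda)$ for the unbounded derived category of all left modules.
Bimodules over $\Lambda$ are modules over $\Lambda^e=\Lambda\ot_\bfk\Lambda^\op$.
A complex is \emph{perfect} if it is isomorphic in $\D(\Lambda)$ to a bounded
complex of finitely generated projective modules. The quotient of
$\D^b(\md(\Lambda))$ by the perfect complexes is the \emph{singularity category}
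$\Sg(\Lambda)$ of Buchweitz \cite{Buc21} and Orlov \cite{Orl04}.

A complex $P$ of finitely generated projective $\Lambda$-modules is
\emph{totally acyclic} if both $P$ and $\Hom_\Lambda(P,\Lambda)$ are acyclic.
Equivalently, $P$ is acyclic and $\Ext^1_\Lambda(-,\Lambda)$ vanishes on the
cokernel of each differential. The cokernels that occur in totally acyclic
complexes are the \emph{Gorenstein projective} modules. They form a Frobenius
category $\Gproj(\Lambda)$, and Buchweitz's theorem (\cite{Buc21}, see also
\cite{BJO15}) says that the canonical functor
\[
\iota_\Lambda\colon \stgp(\Lambda)\longrightarrow \Sg(\Lambda)
\]
is a fully faithful triangle functor. The quotient of $\Sg(\Lambda)$ by its
essential image is the \emph{Gorenstein defect category} $\Gdef(\Lambda)$ of
Bergh, Jorgensen and Oppermann \cite{BJO15}.

Two notions are commonly used to compare these categories for different
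algebras. The first is due to Wang.

\begin{Def}[\cite{Wan15}]\label{def-level}
Let $A$ and $B$ be finite dimensional algebras and let $l\geq 0$. A
\emph{singular equivalence of Morita type with level $l$} is a pair of finite
dimensional bimodules $({}_AX_B,{}_BY_A)$, each projective on either side, with
\[
X\ot_BY\cong\Omega^l_{A^e}(A)\ \text{ in }\stmod(A^e),\qquad
Y\ot_AX\cong\Omega^l_{B^e}(B)\ \text{ in }\stmod(B^e).
\]
\end{Def}

On singularity categories the two tensor functors then compose to $[-l]$, so such
a pair represents an equivalence and its quasi-inverse up to shifts. The second
notion comes from Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS14}. An
exact functor $G\colon\md(A)\to\md(B)$ is an \emph{eventually homological
isomorphism} if, for some $t$, the maps $\Ext^i_A(U,V)\to\Ext^i_B(GU,GV)$ induced
by $G$ are bijective for all $i>t$ and all $U,V\in\md(A)$.

Cibils, Lanzilotta, Marcos and Solotar \cite{CLMS22} introduced left and right
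bounded extensions in their work on Han's conjecture. They also suggested the
following wider class, which was studied by Qin, Xu, Zhang and Zhou \cite{QXZZ}
(see also \cite{Qin24}).

\begin{Def}[{see \cite[Definition 0.2]{QXZZ}}]\label{def-bounded}
Let $B$ be a subalgebra of a finite dimensional algebra $A$, and consider the
$B$-$B$-bimodule $M=A/B$ with its tensor powers $M^{\ot j}$ over $B$. The
extension $B\subset A$ is \emph{bounded} when
\begin{itemize}
\item[(1)] $M^{\ot p}=0$ for some $p\geq1$;
\item[(2)] $\pd_{B^e}M<\infty$;
\item[(3)] $\Tor^B_i(M,M^{\ot j})=0$ whenever $i,j\geq1$.
\end{itemize}
\end{Def}

Our purpose is to give a short proof of the following result.

\begin{Thm}[Theorems \ref{thm-level}, \ref{thm-ehi} and \ref{thm-gor}]
\label{thm-main}
The following statements hold for every bounded extension $B\subset A$.
\begin{itemize}
\item[(1)] The functors
$A\Lot_B-\colon\Sg(B)\rightleftarrows\Sg(A):\Res$
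form an adjoint triangle equivalence, and it is a singular equivalence of Morita
type with level.
\item[(2)] The restriction functor $\Res\colon\md(A)\to\md(B)$ is an eventually
homological isomorphism.
\item[(3)] The functors
\[
A\ot_B-\colon\stgp(B)\to\stgp(A)\quad\text{and}\quad
A\Lot_B-\colon\Gdef(B)\rightleftarrows\Gdef(A):\Res
\]
are triangle equivalences.
\end{itemize}
\end{Thm}

This is the main theorem of Qin, Xu, Zhang and Zhou \cite[Theorem 0.3]{QXZZ},
except that they prove (3) only under one of the additional hypotheses
\begin{itemize}
\item[(a)] $\mathbb{R}\!\Hom_B(A,B)$ is represented by a bounded complex of
modules in $\Gproj(A)^\perp$;
\item[(b)] the left $B$-module $A$ has $B$ as a direct summand.
\end{itemize}
Here $\Gproj(A)^\perp$ consists of those $V\in\md(A)$ with $\Ext_A^{>0}(U,V)=0$
for all $U\in\Gproj(A)$. Their proof of (1) combines several $\Tor$-vanishing
statements, the relative bar resolution \cite{CLMS21}, the change-of-rings
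results of \cite{OPS19} and the recognition theorems of Dalezios \cite{Dal21} and
Qin \cite{Qin22}. Their proof of (3) passes through three criteria for a tensor
functor to respect Gorenstein projective modules
\cite[Criteria 3.3, 3.8 and 3.12]{QXZZ}, and treats (a) and (b) separately. In
later work, Kostas \cite{Kos24} studied these categories for split extensions of
Noetherian rings, and Han, Qin and Wang \cite{HQW26} developed a general theory
of singular equivalences and eventually homological isomorphisms given by
complexes of bimodules.

The proof below uses only Buchweitz's theorem and the basic formalism of derived
categories. The main saving is in (3). Instead of asking when restriction
respects Gorenstein projective modules, we show that induction \emph{reflects}
total acyclicity. The reason is that if $P$ is a complex of projective
$B$-modules and $A\ot_BP$ is acyclic, then the nilpotent functor $M\Lot_B-$
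merely shifts $P$, so $P$ is acyclic. This replaces the three criteria and both
hypotheses. For (1), we check Wang's definition directly on $A\ot_BW_n$ and
$W_n\ot_BA$, where $W_n$ is a high syzygy of the bimodule $B$. The $\Tor$
condition enters once, in Lemma~\ref{lem-nil}.

Several ingredients are adapted from earlier work. The statement of
Lemma~\ref{lem-K} and the deduction of (2) from it are in
\cite[Section 2]{QXZZ}. Our proof of that lemma is a derived form of the relative
bar resolution, and the same iteration of the counit is familiar for cleft
extensions \cite{Bel00,GPS21,Kos24}. Passing to high syzygies to make bimodules
projective on both sides is the method of \cite{Wan15,Dal21,Qin22}, and such a
bimodule is tensored with a totally acyclic complex in
\cite[Criterion 3.12]{QXZZ}. That induction preserves Gorenstein projective
modules is known from \cite{OPS19}. The reflection statement in
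Lemma~\ref{lem-reflect} is analogous to faithfully flat descent of total
acyclicity \cite{CEI15} and to descent by tensor nilpotence \cite{Mat16}. To our
knowledge, its use for bounded extensions and the removal of (a) and (b) are new.

Section~\ref{sec-bounded} proves the properties of bounded extensions that we
need. Section~\ref{sec-sing} deduces parts (1) and (2) of
Theorem~\ref{thm-main}, and Section~\ref{sec-gor} deduces part (3).
Section~\ref{sec-appl}, which is not needed for the proof, gives an application
and an example.

\section{Two properties of bounded extensions}\label{sec-bounded}

In this section, we draw two consequences from tensor nilpotence.

From now on, $B\subset A$ is a bounded extension, and $M$ and $p$ are as in
Definition~\ref{def-bounded}. Complexes are graded cohomologically and all tensor
powers are taken over $B$. Fix a resolution
\[
R=(0\to R^{-d}\to\cdots\to R^0\to0)
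\]
of $M$ by finitely generated projective bimodules. Its terms are projective on
either side. Hence $R\ot_B-$ preserves acyclicity, even of unbounded complexes,
and computes $M\Lot_B-$. Moreover, $M$ has projective dimension at most $d$ as a
left and as a right $B$-module, and the same follows for $A$ from the exact
sequence
\begin{equation}\label{eq-ses}
0\to B\to A\to M\to0 .
\end{equation}

\begin{Lem}\label{lem-nil}
For $j\geq1$, the complex $R^{\ot j}$ is a finite resolution of $M^{\ot j}$ by
finitely generated projective bimodules. In particular, $R^{\ot p}$ is
contractible.
\end{Lem}

\begin{proof}
The terms are projective because
$(B\ot_\bfk B)\ot_B(B\ot_\bfk B)\cong B\ot_\bfk B\ot_\bfk B$ is a free bimodule.
If $R^{\ot j}$ resolves $M^{\ot j}$, then $R^{\ot(j+1)}$ is quasi-isomorphic to
$R\ot_BM^{\ot j}$, which resolves $M^{\ot(j+1)}$ by
Definition~\ref{def-bounded}(3).
\end{proof}

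The first property is that induction preserves and reflects total acyclicity.

\begin{Lem}\label{lem-reflect}
Let $P$ be a possibly unbounded complex of finitely generated projective
$B$-modules. Then $P$ is totally acyclic over $B$ if and only if $A\ot_BP$ is
totally acyclic over $A$.
\end{Lem}

\begin{proof}
The terms of $P$ are flat and the resolution $R\to M$ is finite, so
$R\ot_BP\to M\ot_BP$ is a quasi-isomorphism. Tensoring \eqref{eq-ses} with $P$
therefore gives a triangle
\[
P\to A\ot_BP\to R\ot_BP\to P[1]
\]
in $\D(B)$. If $P$ is acyclic, then so is $R\ot_BP$, and hence so is $A\ot_BP$.
If $A\ot_BP$ is acyclic, then $P[1]\cong R\ot_BP$ in $\D(B)$, and iteration gives
\[
P[p]\cong R^{\ot p}\ot_BP\cong0 .
\]
Thus $P$ is acyclic if and only if $A\ot_BP$ is. As $R^{\ot p}$ is contractible
as a complex of bimodules, the same argument applies to right modules. So
$\Hom_B(P,B)$ is acyclic if and only if
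$\Hom_B(P,B)\ot_BA\cong\Hom_A(A\ot_BP,A)$ is.
\end{proof}

The second property concerns the multiplication map $\mu$.

\begin{Lem}[{compare \cite[proof of Theorem 2.7]{QXZZ}}]\label{lem-K}
There is a triangle
\begin{equation}\label{eq-K}
K\to A\Lot_BA\xrightarrow{\ \mu\ }A\to K[1]
\end{equation}
in $\D(A^e)$ with $K$ a bounded complex of finitely generated projective
bimodules.
\end{Lem}

\begin{proof}
Put $K_0=A$, and define $K_{j+1}$ by completing the multiplication map of $K_j$
to a triangle in $\D(A^e)$:
\[
K_{j+1}\to A\Lot_BK_j\xrightarrow{\ \mu\ }K_j\to K_{j+1}[1].
\]
In $\D(B\ot_\bfk A^\op)$, the map $\mu$ is a retraction of the unit
$K_j\to A\Lot_BK_j$, whose cone is $R\ot_BK_j$ by \eqref{eq-ses}. Hence
$K_{j+1}\cong R\ot_BK_j$ in that category, and by induction
\[
K_j\cong R^{\ot j}\ot_BA\quad\text{in }\D(B\ot_\bfk A^\op).
\]
By Lemma~\ref{lem-nil}, the complex $K_p$ is acyclic, and
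$A\Lot_BK_j\cong A\ot_BR^{\ot j}\ot_BA$ is perfect over $A^e$ for $j\geq1$. The
triangles now show successively that $K_p,K_{p-1},\dots,K_1$ are perfect over
$A^e$. Take for $K$ a bounded complex of finitely generated projective bimodules
representing $K_1$.
\end{proof}

\section{Singular equivalences of Morita type with level via syzygies}
\label{sec-sing}

In this section, we prove the first two parts of Theorem~\ref{thm-main}. With $K$
as in Lemma~\ref{lem-K}, fix integers $t\geq0$ and $n$ such that
\[
K^i=0\ \text{ for all } i\leq-t,\qquad n>t,\qquad n\geq d .
\]

Let $W$ be the kernel of the multiplication $B\ot_\bfk B\to B$, and put
$W_i=W^{\ot i}$, with $W_0=B$. The multiplication splits on either side. Hence
each $W_i$ is projective on either side, and any module, bimodule or complex $Z$
with a left action of $B$ fits into a natural exact sequence
\begin{equation}\label{eq-W}
0\to W\ot_BZ\to B\ot_\bfk Z\to Z\to0 .
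\end{equation}
Thus $W_i\ot_B-$ takes $i$-th syzygies of left $B$-modules, and symmetrically
$-\ot_BW_i$ takes $i$-th syzygies of right $B$-modules. If $Z$ is a
$B$-$B$-bimodule which is right projective, then $B\ot_\bfk Z$ is a projective
bimodule and $W\ot_BZ$ is again right projective. In that case $W_i\ot_BZ$ is an
$i$-th syzygy of $Z$ over $B^e$. In particular, $W_i$ is the $i$-th syzygy in a
projective bimodule resolution $E\to B$, namely the one with
$E^{-i}=B\ot_\bfk W_i$.

\begin{Lem}\label{lem-syz}
The following statements hold.
\begin{itemize}
\item[(1)] For $m>t$, the bimodule $A\ot_BW_m\ot_BA$ is an $m$-th syzygy of $A$
over $A^e$.
\item[(2)] The bimodule $W_n\ot_BA\ot_BW_n$ is the direct sum of $W_{2n}$ and a
projective $B^e$-module.
\end{itemize}
\end{Lem}

\begin{proof}
(1) The complex $A\ot_BE\ot_BA$ consists of projective $A^e$-modules and
represents $A\Lot_BA$. The first arrow of \eqref{eq-K} is represented by a chain
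map $K\to A\ot_BE\ot_BA$. Its cone $C$ is a bounded above complex of finitely
generated projective bimodules whose only cohomology is $A$, in degree $0$. So
$\Ker(C^0\to C^1)$ is projective, and $\Coker(C^{-m-1}\to C^{-m})$ is an $m$-th
syzygy of $A$ for $m\geq1$. In degrees less than $-t$, the cone agrees with
$A\ot_BE\ot_BA$. For $m>t$, this cokernel is therefore $A\ot_BW_m\ot_BA$.

(2) The bimodule $M\ot_BW_n$ is right projective since $n\geq d$, and
$R\ot_BW_n$ is a projective bimodule resolution of it of length at most $d$. Its
$n$-th bimodule syzygy $W_n\ot_BM\ot_BW_n$ is therefore projective. So tensoring
\eqref{eq-ses} with $W_n$ on both sides gives a split exact sequence.
\end{proof}

\begin{Thm}\label{thm-level}
The functors $F=A\Lot_B-$ and $G=\Res$ form an adjoint triangle equivalence
$\Sg(B)\rightleftarrows\Sg(A)$. The bimodules
\[
{}_AX_B=A\ot_BW_n\qquad\text{and}\qquad{}_BY_A=W_n\ot_BA
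\]
form a singular equivalence of Morita type with level $2n$, and on singularity
categories $X\ot_B-\cong[-n]\circ F$ and $Y\ot_A-\cong[-n]\circ G$.
\end{Thm}

\begin{proof}
As $A$ has finite projective dimension over $B$ on either side, both $F$ and $G$
preserve $\D^b(\md)$ and perfect complexes. The two functors, with their unit and
counit, therefore pass to the singularity categories. Let $U$ and $V$ be bounded
complexes over $\md(B)$ and $\md(A)$, respectively. By \eqref{eq-ses} and
\eqref{eq-K}, the unit and the counit lie in triangles
\begin{equation}\label{eq-units}
U\to GFU\to R\ot_BU\to U[1],\qquad
K\ot_AV\to FGV\to V\to (K\ot_AV)[1].
\end{equation}
A projective bimodule tensored with any module is projective, since
$(\Lambda\ot_\bfk\Lambda)\ot_\Lambda Z\cong\Lambda\ot_\bfk Z$. Hence $R\ot_BU$
and $K\ot_AV$ are perfect, and the unit and counit become invertible in the
singularity categories.

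The bimodule $X$ is projective over $A$ because $W_n$ is left projective. It is
projective over $B$ because it is an $n$-th syzygy of $A_B$ and $n\geq d$.
Symmetrically, $Y$ is projective on either side. Since
\[
X\ot_BY\cong A\ot_BW_{2n}\ot_BA\qquad\text{and}\qquad
Y\ot_AX\cong W_n\ot_BA\ot_BW_n,
\]
Lemma~\ref{lem-syz} gives the two isomorphisms of Definition~\ref{def-level} with
$l=2n$. Finally, $X\ot_B-\cong F\circ(W_n\ot_B-)$ and
$Y\ot_A-\cong(W_n\ot_B-)\circ G$, while \eqref{eq-W} shows that
$W\ot_B-\cong[-1]$ on $\Sg(B)$.
\end{proof}

The counit triangle also controls the $\Ext$ groups, as in
\cite[Theorem 2.10]{QXZZ}.

\begin{Thm}\label{thm-ehi}
For all $V,V'\in\md(A)$ and all $i>t$, the restriction map
$\Ext^i_A(V,V')\to\Ext^i_B(V,V')$ is bijective.
\end{Thm}

\begin{proof}
Under adjunction, this is the map
$\Hom_{\D(A)}(V,V'[i])\to\Hom_{\D(A)}(FGV,V'[i])$ induced by the counit. The
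bounded complex of projective modules $K\ot_AV$ vanishes in degrees $\leq-t$, so
$\Hom_{\D(A)}(K\ot_AV,V'[j])=0$ for $j\geq t$. Apply $\Hom_{\D(A)}(-,V'[i])$ to
the second triangle in \eqref{eq-units}, and use this vanishing for $j=i-1$ and
$j=i$.
\end{proof}

\section{Gorenstein projective modules and Gorenstein defect categories}
\label{sec-gor}

In this section, we complete the proof of Theorem~\ref{thm-main}.

\begin{Thm}\label{thm-gor}
The functors
\[
A\ot_B-\colon\stgp(B)\to\stgp(A)\quad\text{and}\quad
A\Lot_B-\colon\Gdef(B)\rightleftarrows\Gdef(A):\Res
\]
are well defined and are triangle equivalences.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem-reflect}, the right exact functor $A\ot_B-$ preserves totally
acyclic complexes. So for $V\in\Gproj(B)$ we have $A\ot_BV\in\Gproj(A)$ and
$\Tor^B_{>0}(A,V)=0$. Hence $A\ot_B-$ induces a triangle functor
$\stgp(B)\to\stgp(A)$ with
\[
\iota_A\circ(A\ot_B-)\cong F\circ\iota_B .
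\]
It is fully faithful because $\iota_A$, $\iota_B$ and $F$ are.

To see that it is dense, let $U\in\Gproj(A)$. Choose a totally acyclic complex
$Q$ over $A$ whose cokernels $U^i=\Coker(Q^{i-1}\to Q^i)$ satisfy $U^0=U$. With
$Y$ as in Theorem~\ref{thm-level}, put
\[
P=Y\ot_AQ .
\]
This is a complex of finitely generated projective $B$-modules, with cokernels
$Y\ot_AU^i$. By Lemma~\ref{lem-syz}(1), $A\ot_BY$ is the $n$-th syzygy in a
projective bimodule resolution of $A$. Such a resolution splits as a complex of
right modules, so $A\ot_BY\ot_A-$ is exact and takes $n$-th syzygies of
$A$-modules. Therefore $A\ot_BP$ is an acyclic complex of projective modules, and
its cokernels are
\begin{equation}\label{eq-cok}
A\ot_BY\ot_AU^i\cong\Omega_A^n(U^i)\cong U^{i-n}\quad\text{in }\stmod(A).
\end{equation}
The functor $\Ext^1_A(-,A)$ vanishes on these modules, so $A\ot_BP$ is totally
acyclic. By Lemma~\ref{lem-reflect}, so is $P$. Thus $Y\ot_AU^n$ is a Gorenstein
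projective $B$-module, and \eqref{eq-cok} shows that $A\ot_B-$ sends it to $U$ in
$\stgp(A)$.

It follows that the equivalence $F$ carries the essential image of $\iota_B$ onto
that of $\iota_A$, and that its quasi-inverse $G$ carries the latter onto the
former. The adjoint equivalence $(F,G)$ therefore passes to the quotients
$\Gdef(B)$ and $\Gdef(A)$.
\end{proof}

\begin{Remark}
Conditions (1) and (3) of Definition~\ref{def-bounded} served only to make
$R^{\ot p}$ contractible. So Theorem~\ref{thm-main} holds whenever
$\pd_{B^e}M<\infty$ and some derived tensor power $M\Lot_B\cdots\Lot_BM$ is zero.
\end{Remark}

\begin{Remark}
The proof also shows that hypothesis (a) of the introduction always holds.
Indeed, \eqref{eq-W} gives a finite resolution of ${}_BA_A$ whose terms are $Y$
and the projective bimodules $B\ot_\bfk(W_i\ot_BA)$ for $0\leq i<n$. Applying
$\Hom_B(-,B)$ to it computes $\mathbb{R}\!\Hom_B(A,B)$. The projective bimodules
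are sent to injective $A$-modules. The remaining term $\Hom_B(Y,B)$ lies in
$\Gproj(A)^\perp$, because $\Hom_A(Q,\Hom_B(Y,B))\cong\Hom_B(Y\ot_AQ,B)$ is
acyclic for every totally acyclic complex $Q$ over $A$.
\end{Remark}

\section{An application and an example}\label{sec-appl}

In this section, we remove the extra hypotheses from
\cite[Theorem 0.5(5)]{QXZZ}, and we show that hypothesis (b) can fail.

An algebra $\Lambda$ satisfies the \emph{Fg condition} if its Hochschild
cohomology ring is Noetherian and
$\Ext^*_\Lambda(\Lambda/\operatorname{rad}\Lambda,
\Lambda/\operatorname{rad}\Lambda)$ is a finitely generated module over it.

\begin{Cor}
In a bounded extension $B\subset A$, the algebra $A$ is Gorenstein exactly when
$B$ is, and $A$ satisfies the Fg condition exactly when $B$ does.
\end{Cor}

\begin{proof}
We argue as in \cite[Section 4]{QXZZ}. A finite dimensional algebra is Gorenstein
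if and only if its Gorenstein defect category is zero \cite{BJO15}, so
Theorem~\ref{thm-gor} gives the first claim. The Fg condition implies
Gorensteinness \cite{EHSST04}, and it is invariant under singular equivalences of
Morita type with level between Gorenstein algebras \cite{Ska16}. The second claim
thus follows from the first and Theorem~\ref{thm-level}.
\end{proof}

\begin{Exam}
Let $A$ be given by the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with
an additional loop $\gamma$ at the vertex $3$, subject to $\gamma^2=0$. Paths are
composed from right to left. Let $B$ be the subalgebra spanned by all paths other
than $\alpha$, and let $S$ be the simple left $B$-module at the vertex $2$. Then
$M\cong S\ot_\bfk e_1B$ is right projective, and $M\ot_BM=0$ because $e_1S=0$.
The exact sequence $0\to Be_3\to Be_2\to S\to0$ gives $\pd_{B^e}M\leq1$. Hence
$B\subset A$ is bounded.

As a left $B$-module, $A=Ae_1\oplus Be_2\oplus Be_3$. The summand $Ae_1$ has
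dimension $4$ and simple socle $\bfk\gamma\beta\alpha$, so it is indecomposable,
whereas $Be_1$ has dimension $3$. By the Krull--Schmidt theorem, $Be_1$ is not a
direct summand of ${}_BA$, and so (b) fails.
\end{Exam}

\end{document}
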